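\documentclass[preprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Absence of self-oscillations in open quantum systems at arbitrary coupling to fermionic and bosonic heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A mean-field master equation has predicted that an oscillator in contact with both a fermionic and a bosonic heat bath oscillates forever. We treat this system without approximation and without a small parameter. One bath is assumed to be bosonic and Ohmic at positive temperature, and all baths have a smooth ultraviolet cutoff. We prove that the oscillations of the occupation number, and of the whole reduced density matrix, die out at all positive temperatures and all couplings for which the oscillator is stable. Under an infrared condition on the remaining baths, the state converges to a unique stationary state. The same holds for coupled oscillators and for a class of finite-level systems. In particular, the spin of the Ohmic spin-boson model returns to equilibrium at every nonzero coupling and tunneling amplitude and every positive temperature.
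\end{abstract}

\keywords{self-oscillating systems, occupation numbers, strong coupling, return to equilibrium, nonequilibrium steady state}
\maketitle

\section{Introduction}

A basic question about a small quantum system in contact with heat baths is whether it reaches a stationary state. For a quadratic bosonic Hamiltonian the equations of motion are linear and the answer is explicit \cite{FLO}. A fermionic bath, or a two-level system in place of the oscillator, makes the equations nonlinear.

In Refs.~\cite{S24,S20} these equations were closed by a mean-field approximation. For an oscillator fully coupled to one fermionic and one bosonic bath, the resulting occupation number oscillates at arbitrarily large times. Sargsyan, Hovhannisyan, Adamian, and Antonenko \cite{S24} interpreted this as a new self-oscillating system and a possible energy source. They made the same prediction for coupled oscillators and for a two-level system.

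The relaxation theorems known to us for such nonlinear models need a small parameter. Return to equilibrium \cite{JP96,BFS,DK} and convergence to a nonequilibrium steady state \cite{DK,NESS} are proved at sufficiently weak coupling, which is also the setting of the 2026 surveys \cite{Rev26}. At arbitrary coupling, ergodicity of the spin-boson model is proved for sufficiently small tunneling \cite{KMS}. Oscillators are treated for small anharmonicity \cite{Maassen}. Spectral properties valid at all couplings are developed in Ref.~\cite{Moller}. For Lindblad pseudomode models there is a criterion for the steady state to be unique if it exists \cite{Kessing}.

Here we remove the small parameter. The argument has three steps.
\begin{enumerate}
\item Thermal noise makes a force applied at a late time irrelevant to the asymptotic behavior.
\item Linear combinations of forced evolutions can reset the system and decouple it from all baths for any prescribed time.
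\item After a long decoupling, the baths cannot restore the phase of an oscillation.
\end{enumerate}

Several ingredients are borrowed. Control by the noise is a standard route to uniqueness for classical open systems \cite{EPR}. We use the representations of thermal baths of Refs.~\cite{AW,JP96} and the cyclicity of their vacuum. The picture of a system moving along a tape appears in the scattering theory of quantum Markov chains \cite{KM}. Decoupling by fast operations and the Zeno effect go back to Refs.~\cite{Zeno}. The new point is that a reset leaves the asymptotics of the \emph{unforced} system unchanged, Eq.~(\ref{reset}) below.

\section{Bosonic oscillator fully coupled to baths of different statistics}

We set $\hbar=k_B=1$. For finitely many baths $\lambda$, the continuum form of the Hamiltonian of Ref.~\cite{S24} is
\begin{equation}
H=H_c+\sum_\lambda\int_0^\infty\! dw\,\Big\{w\,c^\dagger_\lambda(w)c_\lambda(w)
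+\sqrt{J_\lambda(w)}\;Q\,[c^\dagger_\lambda(w)+c_\lambda(w)]\Big\},
\label{ham}
\end{equation}
where $H_c=\omega a^\dagger a$ and $Q=a^\dagger+a$. We put $P=i(a^\dagger-a)/2$, so that $[Q,P]=i$. The operators of each bath obey canonical commutation ($\varepsilon_\lambda=1$) or anticommutation ($\varepsilon_\lambda=-1$) relations, and different baths commute. A ``fermionic'' bath may also mean a set of mutually commuting two-level systems \cite{Lacroix}. That case is simpler and is treated in Appendix~B.

Initially the oscillator is in a state $\rho(0)$ and bath $\lambda$ is thermal at temperature $T_\lambda>0$. The correlation function of the bath force is $\int_{\mathbb R}S_\lambda(w)e^{-iwt}dw$, with
\begin{equation}
S_\lambda(w)=\frac{J_\lambda(|w|)}{|1-\varepsilon_\lambda e^{-w/T_\lambda}|}.
\end{equation}
We make three assumptions.
\begin{itemize}
\item[(H1)] $S_\lambda(w)=|w|^{\sigma_\lambda}m_\lambda(w)^2$, where $\sigma_\lambda\ge0$ and $m_\lambda$ is a real Schwartz function.
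\item[(H2)] At least one bosonic bath is Ohmic, meaning that $\sigma_\lambda=0$ and $m_\lambda$ has no zeros.
\item[(H3)] The oscillator is stable: $\Omega\equiv\omega-4\sum_{\lambda\ {\rm bos}}\int_0^\infty J_\lambda(w)\,dw/w>0$.
\end{itemize}
Fermionic baths do not enter (H3). The main example is
\begin{equation}
J_\lambda(w)=\frac{\alpha_\lambda}{\pi}\,\frac{w\gamma_\lambda^2}{\gamma_\lambda^2+w^2}\,e^{-w^2/\Lambda^2},
\label{drude}
\end{equation}
the spectral density of Ref.~\cite{S24} with an additional, arbitrarily large cutoff $\Lambda$. It has $\sigma_\lambda=0$ for bosons and $\sigma_\lambda=1$ for fermions. Positivity of the renormalized frequency $\omega-2\sum_\lambda\alpha_\lambda\gamma_\lambda$ of Ref.~\cite{S24} implies (H3).

Let $\rho(t)$ be the exact reduced density matrix and $n(t)={\rm tr}\,\rho(t)a^\dagger a$.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H1)--(H3).}

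\emph{(a) For every initial state and every $L>0$,}
\begin{equation}
\lim_{t\to\infty}\ \sup_{0\le b\le L}\|\rho(t+b)-\rho(t)\|_1=0 .
\label{thma}
\end{equation}

\emph{(b) Suppose also that each bath has $\sigma_\lambda=0$, or is fermionic with $\sigma_\lambda>1$, or is bosonic with $\sigma_\lambda>2$. Then $\rho(t)$ converges in trace norm to a state $\rho_\infty$ that does not depend on the initial state.}

\emph{If all moments of $a^\dagger a$ are finite in $\rho(0)$, the corresponding statements hold for $n(t)$.}
\medskip

Part (a) excludes asymptotic oscillations of any period, and it applies to Eq.~(\ref{drude}). Part (b) includes fermionic baths with a smooth nonzero spectral density at $w=0$, as in a metal. The rest of this section proves the theorem.

\subsection{The baths as a tape}

A thermal bath can be represented by the vacuum $|0\rangle$ of a bosonic or fermionic Fock space over $L^2(\mathbb R,dw)$ \cite{AW,JP96}. We Fourier transform from $w$ to a variable $y$ and call the $y$ axis the tape. Write $\varphi_\lambda(f)=c_\lambda(f)+c_\lambda^\dagger(f)$ and $f_t(y)=f(y-t)$. In the interaction picture of the baths,
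\begin{equation}
H(t)=H_c+Q\sum_\lambda\varphi_\lambda(g_{\lambda,t}),\qquad
g_\lambda(y)=\int\frac{dw}{\sqrt{2\pi}}\,(iw)^{\sigma_\lambda/2}m_\lambda(w)e^{-iwy}.
\end{equation}
Indeed, $\langle g_{\lambda,t},g_\lambda\rangle=\int S_\lambda(w)e^{-iwt}dw$.

The principal branch of $(iw)^{\sigma/2}$ is the Fourier transform of the distribution $(-y)_+^{-1-\sigma/2}/\Gamma(-\sigma/2)$, which is supported on $y\le0$. Hence $g_\lambda$ is smooth, decreases faster than any power as $y\to+\infty$, and obeys
\begin{equation}
|g_\lambda(y)|+|y\,g'_\lambda(y)|\le C|y|^{-1-\kappa_\lambda},\qquad y\le-1 .
\label{tail}
\end{equation}
Here $\kappa_\lambda=\sigma_\lambda/2$ if $\sigma_\lambda>0$. If $\sigma_\lambda=0$, then $g_\lambda$ is a Schwartz function and $\kappa_\lambda>0$ is arbitrary. In all cases $g_\lambda\in L^1\cap L^2$.

The total Hilbert space $\mathcal H$ may contain an inert spectator factor, so it suffices to consider pure states. Let $\mathcal D$ be the common domain of all powers of the total number of bosonic quanta. The Hamiltonian is at most quadratic in bosonic operators, and the fermionic fields are bounded: $\|\varphi_\lambda(f)\|=\|f\|_2$. As usual for such Hamiltonians, the short-time Dyson series and Gronwall's inequality for the number operator give a unitary propagator $U(t,t')$ that preserves $\mathcal D$. All derivatives below are taken on $\mathcal D$.

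We write $U(t)=U(t,0)$. The propagator of $H(t)+h(t)Q$, with a real force $h\in L^1(\mathbb R)$, is denoted by $U_h$. Let $\Theta_t$ be the second quantization of $f\mapsto f_t$. Since $U(t+s,s)=\Theta_sU(t)\Theta_s^\dagger$, the operators $\mathcal U(t)=\Theta_t^\dagger U(t)$ form a group. For a system operator $A$,
\[
A(t)\equiv U(t)^\dagger AU(t)=\mathcal U(t)^\dagger A\,\mathcal U(t).
\]

Consider the real linear forms in bosonic operators, with the norm
\[
X=xQ+x'P+\sum_{\lambda\ {\rm bos}}\varphi_\lambda(f_\lambda),\qquad
|X|=|x|+|x'|+\sum_\lambda(\|f_\lambda\|_1+\|f_\lambda\|_2).
\]
Let $\Pi_R$ project on the states in which no bath has quanta in $y>R$. We call a set $\mathcal S\subset\mathcal D$ \emph{regular} if
\begin{align}
&\sup_{\Phi\in\mathcal S}\|X^m\Phi\|\le C_m|X|^m\quad\text{for all }X\text{ and }m=0,1,2,\dots,\label{R1}\\
&\lim_{R\to\infty}\ \sup_{\Phi\in\mathcal S}\|(1-\Pi_R)\Phi\|=0 .\label{R2}
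\end{align}
Each single vector of $\mathcal D$ is regular. By polarization and the commutation relations, Eq.~(\ref{R1}) also bounds products of different forms. In particular, $\|H(t)\Phi\|$ and $\|H(t')H(t)\Phi\|$ are bounded on a regular set, uniformly in $t,t'$.

Let $e_0,e_1,\dots$ be the Fock basis of the oscillator and $E_{lm}=|e_l\rangle\langle e_m|$. Equation~(\ref{R1}) bounds $\langle a^\dagger a\rangle$, so
\begin{equation}
\sum_{l\le M}E_{ll}\to1\quad\text{uniformly on each regular set as }M\to\infty.
\label{tight}
\end{equation}
The following bounds are proved in Appendix~A.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\mathcal S$ be regular.}

\emph{(a) The vectors $U_h(t)\Phi$ with $\Phi\in\mathcal S$, $t\ge0$, and $\|h\|_1\le c$ satisfy Eq.~(\ref{R1}). The constants depend only on the model, on $c$, and on the constants $C_m$ of $\mathcal S$. The set $\{\mathcal U(t)\Phi:\Phi\in\mathcal S,\ t\ge0\}$ is regular.}

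\emph{(b) Regularity is preserved by $U_h(t,t')$, $\Theta_t$, and $e^{i(xQ+x'P)}$, uniformly for bounded $t,t',x,x'$. It is also preserved by each $E_{lm}$ and by each bosonic Weyl operator $W(f)=\exp[c^\dagger(f)-c(f)]$.}

\subsection{Late forces}

Fix times $t_n\to\infty$ and system operators $O_n$ with $\|O_n\|\le1$. Let ${\rm Lim}_n$ be the limit along a fixed free ultrafilter. It exists for every bounded sequence and is one of its accumulation points.

The sequences $\Phi=(\Phi_n)$ whose terms form a regular set make up a vector space. We give it the inner product ${\rm Lim}_n\langle\Phi_n,\Psi_n\rangle$, remove the null vectors, and complete it to a Hilbert space $\widetilde{\mathcal H}$. A bounded operator on $\mathcal H$ is called \emph{tame} if it and its adjoint preserve regular sets. Tame operators act on $\widetilde{\mathcal H}$ term by term. The formula
\begin{equation}
\langle\Phi,Z\Psi\rangle={\rm Lim}_n\langle\Phi_n,O_n(t_n)\Psi_n\rangle
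\end{equation}
defines an operator $Z$ on $\widetilde{\mathcal H}$ with $\|Z\|\le1$. It represents an observation made in the remote future.

Put $V_h(t)=U(t)^\dagger U_h(t)$, so that $\dot V_h=-ih\,U^\dagger QU_h$. By Lemma~1(a), on a regular set and for $t'\ge t\ge0$,
\begin{equation}
\|[V_h(t')-V_h(t)]\Phi\|+\|[V_h(t')-V_h(t)]^\dagger\Phi\|\le C\int_t^{t'}|h(u)|\,du .
\label{cook}
\end{equation}
As in Cook's method, $V_h(t)$ and its adjoint therefore converge strongly on $\widetilde{\mathcal H}$, to a unitary $V_h$ and its adjoint. Duhamel's formula and the same lemma give, for a regular sequence $\Phi$ and forces of bounded $L^1$ norm,
\begin{equation}
\|(V_h-V_{h'})\Phi\|\le C\|h-h'\|_1 .
\label{cont}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Let $h\in L^1(\mathbb R)$ be real and $h_s(t)=h(t-s)$. Then $\|[Z,V_{h_s}]\Phi\|\to0$ as $s\to\infty$, for every $\Phi\in\widetilde{\mathcal H}$.}
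\medskip

\emph{Proof.} All bath operators in this proof belong to the Ohmic bath of (H2). Let $\mathcal K$ be the space of functions whose Fourier transforms are smooth and compactly supported. For $f\in\mathcal K$,
\[
W(f)^\dagger\varphi(g_t)W(f)=\varphi(g_t)+h^f(t),\qquad h^f(t)=2\,{\rm Re}\langle g_t,f\rangle .
\]
Because $m$ has no zeros, the map from $f$ to the function $t\mapsto\langle g_t,f\rangle$ is a complex linear bijection of $\mathcal K$. This has two consequences. Every real $h\in\mathcal K$ equals some $h^f$. Also, the real subspace $\mathcal K_0=\{f\in\mathcal K:h^f=0\}$ satisfies $\mathcal K_0+i\mathcal K_0=\mathcal K$.

\emph{Step 1.} Let $h=h^f$ and $W=W(f)$. Then $W^\dagger U(t)W=U_h(t)$, and $W$ commutes with $O_n$. Hence
\[
O_n(t_n)V_h(t_n)=V_h(t_n)W^\dagger O_n(t_n)W .
\]
Take matrix elements between regular sequences. By Eq.~(\ref{cook}), replacing $V_h(t_n)$ with $V_h(t)$ costs at most $C\int_t^\infty|h|$ once $t_n\ge t$. Applying ${\rm Lim}_n$ and then letting $t\to\infty$ gives $ZV_h=V_hW^\dagger ZW$, that is,
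\begin{equation}
[Z,V_h]=V_hW(f)^\dagger\,[Z,W(f)] .
\label{inter}
\end{equation}
In particular, $Z$ commutes with $W(f)$ for $f\in\mathcal K_0$.

\emph{Step 2.} For $f\in\mathcal K$, the operators $W(f_s)$ converge weakly on $\widetilde{\mathcal H}$ to the number $\langle0|W(f)|0\rangle=e^{-\|f\|_2^2/2}$. To see this, factor
\[
W(f_s)=W(f_s1_{y>R})\,W(f_s1_{y<R}).
\]
At fixed $R$, the $L^1$ and $L^2$ norms of $f_s1_{y<R}$ tend to zero. By Eq.~(\ref{R1}), the second factor then tends to $1$ uniformly on regular sets. Between vectors in the range of $\Pi_R$, the first factor equals its vacuum expectation value. By Eq.~(\ref{R2}), the error from inserting $\Pi_R$ vanishes as $R\to\infty$, uniformly in $s$.

Let $B$ be a finite linear combination of the $W(f)$, $f\in\mathcal K$, and $B_s=\Theta_sB\Theta_s^\dagger$. Since $B^\dagger B$ is again such a combination,
\begin{equation}
\lim_{s\to\infty}\|B_s\Phi\|=\|B|0\rangle\|\,\|\Phi\|,\qquad\Phi\in\widetilde{\mathcal H}.
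\label{fresh}
\end{equation}

\emph{Step 3.} The vectors $W(f)|0\rangle$ with $f\in\mathcal K_0$ span a dense subspace of the Fock space. Indeed, suppose $\psi$ is orthogonal to them, and let $f,f'\in\mathcal K_0$. The entire function $\langle\psi|e^{c^\dagger(zf+z'f')}|0\rangle$ vanishes for real $z,z'$, hence also at $(z,z')=(1,i)$. So $\psi$ is orthogonal to the coherent states of the dense space $\mathcal K$, and $\psi=0$.

Given $f\in\mathcal K$ and $\delta>0$, we can thus choose a finite combination $B$ of Weyl operators from $\mathcal K_0$ with $\|(W(f)-B)|0\rangle\|<\delta$. The space $\mathcal K_0$ is translation invariant, so $B_s$ commutes with $Z$. Applying Eq.~(\ref{fresh}) for $W(f)-B$ to both $\Phi$ and $Z\Phi$ yields
\[
\limsup_{s\to\infty}\|[Z,W(f_s)]\Phi\|\le2\delta\|\Phi\| .
\]
Since $h^{f_s}=(h^f)_s$, Eq.~(\ref{inter}) proves the lemma for real $h\in\mathcal K$.

These functions are dense in real $L^1$. By Eq.~(\ref{cont}), $\sup_s\|(V_{h_s}-V_{h'_s})\Psi\|\to0$ as $h'\to h$, first for regular $\Psi$ and then, by unitarity, for all $\Psi\in\widetilde{\mathcal H}$. Taking $\Psi=\Phi$ and $\Psi=Z\Phi$ completes the proof. $\square$

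\subsection{Resetting the oscillator}

For a tame operator $Y$ put $Y^{[s]}=\mathcal U(s)^\dagger Y\mathcal U(s)$. Let $\mathcal C$ be the linear space of tame $Y$ such that $\|[Z,Y^{[s]}]\Phi\|\to0$ as $s\to\infty$, for all $\Phi\in\widetilde{\mathcal H}$.

This space has a closure property. Suppose $Y_j\in\mathcal C$ are uniformly bounded and converge to a tame $Y$, uniformly on each regular set. Then $Y\in\mathcal C$. Indeed, Lemma~1(a) gives $\sup_{s\ge0}\|(Y_j^{[s]}-Y^{[s]})\Psi\|\to0$ for regular $\Psi$, hence for all $\Psi\in\widetilde{\mathcal H}$. All operator limits in the next proof are of this kind.

\medskip\noindent\textbf{Lemma 3.} \emph{For every $\tau>0$ and every $l$, the operator $Y_l=U(\tau)^\dagger E_{0l}$ belongs to $\mathcal C$.}
\medskip

\emph{Proof.} Call a family of tame system operators \emph{admissible} if all time-ordered products
\begin{equation}
A_r(u_r)\cdots A_1(u_1),\qquad0\le u_1<\dots<u_r,
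\label{word}
\end{equation}
of its members belong to $\mathcal C$. Limits in such products can be taken factor by factor. In the telescoping sum, one keeps the limiting factors on the right, where they preserve regularity, and the bounded approximants on the left.

Since $\|H(u)\Phi\|$ is bounded on regular sets, $A(u)$ is continuous in $u$ uniformly on them. Equal times are therefore allowed in Eq.~(\ref{word}). It follows that the algebra generated by an admissible family is admissible.

We also need an estimate for short pulses. If $U'$ is generated by $H(u)+X/\epsilon$, with $X$ linear in $Q$ and $P$, Duhamel's formula gives
\begin{equation}
\|[U'(u+\epsilon,u)-e^{-iX}]\Phi\|\le\epsilon\sup_{u',\ 0\le\vartheta\le1}\|H(u')e^{-i\vartheta X}\Phi\|=O(\epsilon)
\label{kick}
\end{equation}
uniformly on regular sets.

\emph{Step 1: the operators $e^{-i\theta Q}$ are admissible.} For $h$ of compact support in $[0,\infty)$ one has $V_{h_s}=V_h^{[s]}$. So $V_h\in\mathcal C$ by Lemma~2. Take $h=\epsilon^{-1}\sum_j\theta_j1_{[u_j,u_j+\epsilon]}$. Then $V_h$ is the ordered product of the factors
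\[
U(u_j+\epsilon)^\dagger\,U_h(u_j+\epsilon,u_j)\,U(u_j).
\]
By Eq.~(\ref{kick}), these tend to $(e^{-i\theta_jQ})(u_j)$.

\emph{Step 2: the operators $e^{i\theta P}$ may be added to the family.} Up to a constant $H_c=\omega(P^2+Q^2/4)$, so
\begin{equation}
e^{i\theta Q/\epsilon}H(u)e^{-i\theta Q/\epsilon}=H(u)-2\omega\theta P/\epsilon+{\rm const}.
\label{boost}
\end{equation}
By Eq.~(\ref{kick}), the time-ordered pair $(e^{i\theta Q/\epsilon})(u+\epsilon)\,(e^{-i\theta Q/\epsilon})(u)$, multiplied by a suitable phase, tends to $(e^{2i\omega\theta P})(u)$.

\emph{Step 3: the $E_{lm}$ are admissible.} By Step~2, the linear span of the $e^{i(xQ+x'P)}$ is admissible. It is an irreducible $*$-algebra. By the density theorems of von Neumann and Kaplansky, each $E_{lm}$ is the strong limit of a bounded sequence from it. Equation~(\ref{tight}) makes this convergence uniform on regular sets.

\emph{Step 4: Zeno limit.} Let $E=E_{00}$. We have $EH(u)E=0$, because $\langle e_0,Qe_0\rangle=\langle e_0,H_ce_0\rangle=0$. For $\Phi=E\Phi$ in a regular set,
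\[
EU(u+\epsilon,u)\Phi-\Phi=-i\int_u^{u+\epsilon}E\,[U(u+\epsilon,u')-1]\,H(u')\Phi\,du' .
\]
The norm of the right side is at most $\epsilon^2\sup\|H(u'')H(u')\Phi\|$. Put $\epsilon=\tau/r$ and add the $r$ errors. As $r\to\infty$,
\[
E(\tau)E(\tau-\epsilon)\cdots E(\epsilon)E_{0l}(0)\to U(\tau)^\dagger E_{0l}.
\]
The left side belongs to $\mathcal C$ by Step~3. $\square$

\medskip
The operators $Y_l^{[s]}$ put the oscillator into $e_0$ at time $s$ and keep it decoupled for a time $\tau$. They satisfy $Y_l^{[s]\dagger}Y_l^{[s]}=E_{ll}(s)$. For a regular sequence $\Phi$ and fixed $M$, Lemma~3 therefore gives
\[
\sum_{l\le M}\Big[\langle Y_l^{[s]}\Phi,ZY_l^{[s]}\Phi\rangle-\langle E_{ll}(s)\Phi,Z\Phi\rangle\Big]\to0\qquad(s\to\infty).
\]
By Lemma~1(a) and Eq.~(\ref{tight}), the contribution of $l>M$ is small for large $M$, uniformly in $s$ and $n$. Moreover,
\[
\mathcal U(t)Y_l^{[s]}=\mathcal U(t-s-\tau)\,\Theta_\tau^\dagger E_{0l}\,\mathcal U(s).
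\]
We store the index $l$ in an additional spectator and define
\[
\chi_{n,s}=\sum_lE_{0l}\,\mathcal U(s)\Phi_n\otimes|l\rangle .
\]
The result is that, for every $\tau>0$,
\begin{equation}
{\rm Lim}_n\langle\Phi_n,O_n(t_n)\Phi_n\rangle
=\lim_{s\to\infty}{\rm Lim}_n\big\langle\Theta_\tau^\dagger\chi_{n,s},\,O_n(t_n-s-\tau)\,\Theta_\tau^\dagger\chi_{n,s}\big\rangle .
\label{reset}
\end{equation}
In $\chi_{n,s}$ the oscillator is in $e_0$, and the baths are in the same state as in $\mathcal U(s)\Phi_n$. So the $\chi_{n,s}$ form a regular set, which does not depend on $\tau$.

\subsection{Behavior at large times}

It remains to control the memory stored on the used part of the tape. Let $\rho[\Psi](t)$ be the reduced state of $U(t)\Psi$, and let $\rho_0(t)=\rho[e_0\otimes|0\rangle](t)$.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $\chi$ range over a regular set of unit vectors with $E_{00}\chi=\chi$. For each $b>0$,}
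\begin{equation}
\lim_{\tau\to\infty}\ \sup_{\chi,\ t\ge0}\big\|\rho[\Theta^\dagger_{\tau+b}\chi](t)-\rho[\Theta^\dagger_\tau\chi](t)\big\|_1=0 .
\label{mema}
\end{equation}
\emph{Under the hypothesis of Theorem 1(b), also}
\begin{equation}
\lim_{\tau\to\infty}\ \sup_{\chi,\ t\ge0}\big\|\rho[\Theta^\dagger_\tau\chi](t)-\rho_0(t)\big\|_1=0 .
\label{memb}
\end{equation}

\emph{Proof.} Put $\Psi=\Theta_\tau^\dagger\chi$ and $R=\tau/2$. The norm $|X|$ is translation invariant, so $\Psi$ satisfies Eq.~(\ref{R1}) with constants independent of $\tau$. By Eq.~(\ref{R2}), $\Psi$ has no quanta in $y>-R-1$, up to an error that vanishes uniformly as $\tau\to\infty$.

Let $U'$ be the propagator with $g_{\lambda,u}$ replaced by other functions $\tilde g_{\lambda,u}$. In Duhamel's formula we let the difference of the Hamiltonians act on $U(u)\Psi$. Lemma~1(a) gives
\begin{equation}
\sup_{t\ge0}\|[U(t)-U'(t)]\Psi\|\le C\sum_\lambda\int_0^\infty\|g_{\lambda,u}-\tilde g_{\lambda,u}\|_\lambda\,du .
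\label{duh}
\end{equation}
Here $\|\cdot\|_\lambda$ is $\|\cdot\|_2$ for fermions and $\|\cdot\|_1+\|\cdot\|_2$ for bosons.

To prove Eq.~(\ref{mema}), let $v$ be the unitary on $L^2(\mathbb R)$ that fixes the region $y>-R$, shifts $y<-R-1$ to the left by $b$, and stretches $[-R-1,-R]$ onto $[-R-1-b,-R]$. Let $\Gamma_v$ be its second quantization in all baths. On states without quanta in $y>-R-1$ it acts as $\Theta_b^\dagger$. Hence $\Gamma_v\Psi-\Theta^\dagger_{\tau+b}\chi\to0$ uniformly.

The operator $\Gamma_v$ commutes with system operators, and $\Gamma_v^\dagger U\Gamma_v=U'$ with $\tilde g_{\lambda,u}=v^\dagger g_{\lambda,u}$. So $\rho[\Gamma_v\Psi](t)$ is the reduced state of $U'(t)\Psi$. The difference $\tilde g_{\lambda,u}-g_{\lambda,u}$ has three parts:
\begin{itemize}
\item it vanishes for $y>-R$;
\item it equals $g_\lambda(y-u-b)-g_\lambda(y-u)$ for $y<-R-1$;
\item on $[-R-1,-R]$ it is $O((R+u)^{-1-\kappa_\lambda})$.
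\end{itemize}
By Eq.~(\ref{tail}), its $L^1$ and $L^2$ norms are $O((R+u)^{-1-\kappa_\lambda})$. The right side of Eq.~(\ref{duh}) is then $O(\sum_\lambda R^{-\kappa_\lambda})$, which proves Eq.~(\ref{mema}).

To prove Eq.~(\ref{memb}), take $\tilde g_{\lambda,u}=g_{\lambda,u}1_{y>-R}$. The $L^2$ and $L^1$ norms of the difference are $O((R+u)^{-1/2-\kappa_\lambda})$ and $O((R+u)^{-\kappa_\lambda})$, respectively. The hypothesis gives $\kappa_\lambda>1/2$ for fermions and $\kappa_\lambda>1$ for bosons. Thus the right side of Eq.~(\ref{duh}) tends to zero, both for $\Psi$ and for $e_0\otimes|0\rangle$.

Now $U'$ involves only the oscillator and the fields in $y>-R$. On the algebra they generate, these two vectors define the same state up to a vanishing error. Equation~(\ref{memb}) follows. $\square$

\medskip
\emph{Proof of Theorem 1.} The reduced evolution contracts the trace distance and $\mathcal D$ is dense. So it suffices to take a unit initial vector $\Phi\in\mathcal D$.

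(a) Suppose that for some $b,\delta>0$ there are $t_n\to\infty$ and $\|O_n\|\le1$ with
\[
{\rm tr}\,O_n[\rho(t_n+b)-\rho(t_n)]\ge\delta .
\]
Apply Eq.~(\ref{reset}) to the constant sequence $\Phi$ twice: with $(t_n,\tau)$ and with $(t_n+b,\tau+b)$. Both right sides contain the same operator $O_n(t_n-s-\tau)$. By Eq.~(\ref{mema}) they differ by less than $\delta$ for large $\tau$, while the left sides differ by at least $\delta$. This contradiction proves Eq.~(\ref{thma}) at fixed $b$. Uniformity in $b\le L$ follows from $\|\dot\rho(t)\|_1\le2\|H(t)U(t)\Phi\|\le C$.

(b) Suppose there are $t_n\to\infty$, $b_n\ge0$, and $\|O_n\|\le1$ with
\[
{\rm tr}\,O_n[\rho(t_n+b_n)-\rho_0(t_n)]\ge\delta .
\]
Apply Eq.~(\ref{reset}) to $\Phi_n=\mathcal U(b_n)\Phi$, which is regular by Lemma~1(a), and to the constant sequence $e_0\otimes|0\rangle$. By Eq.~(\ref{memb}), for large $\tau$ both expectation values on the right lie within $\delta/3$ of ${\rm tr}\,O_n\rho_0(t_n-s-\tau)$. This is again a contradiction. Hence
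\[
\lim_{t\to\infty}\ \sup_{b\ge0}\|\rho(t+b)-\rho_0(t)\|_1=0 .
\]
The choice $\rho=\rho_0$ shows that $\rho_0(t)$ is Cauchy in trace norm. Every $\rho(t)$ then has the same limit.

Finally, $\langle(a^\dagger a)^2\rangle$ is bounded in time by Lemma~1(a). For every $M$ this gives
\[
|n(t)-n(t')|\le M\|\rho(t)-\rho(t')\|_1+C/M,
\]
which transfers both statements to $n(t)$. $\square$

\medskip
The proof of the trace-norm statements covers every initial vector in $\mathcal H$. This includes states in which the oscillator and the baths are correlated.

\section{Coupled bosonic oscillators with their own baths}

Consider $N$ oscillators with a Hamiltonian $H_c$ that is a real quadratic form in $Q_1,\dots,Q_N$ and $P_1,\dots,P_N$. Bath $\lambda$ is coupled to the coordinate $Q_{k(\lambda)}$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (H1), and let each oscillator have its own bath as in (H2). Assume that the quadratic form}
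\begin{equation}
H_c-\sum_{\lambda\ {\rm bos}}Q_{k(\lambda)}^2\int_0^\infty\frac{J_\lambda(w)}{w}\,dw
\label{stab}
\end{equation}
\emph{is positive definite. Then all statements of Theorem 1 hold for the joint state of the oscillators and for each occupation number $n_k(t)$.}
\medskip

\emph{Proof.} Appendix~A proves Lemma~1 for general $N$. In Lemma~2, $h$ and $f$ acquire one component for each oscillator.

In Lemma~3, take for $e_0$ the Fock vacuum, and add a constant to $H_c$ so that $\langle e_0,H_ce_0\rangle=0$. Let $\frac12P\cdot\mathsf MP+P\cdot\mathsf BQ$ be the part of $H_c$ that contains momenta. Conjugation by $e^{i\theta\cdot Q/\epsilon}$ gives Eq.~(\ref{boost}) with $\theta\cdot(\mathsf MP+\mathsf BQ)$ in place of $2\omega\theta P$. The matrix $\mathsf M$ is positive definite by Eq.~(\ref{stab}). Hence Steps~1 and~2 again generate all Weyl operators of the system. The rest of the proof is unchanged. $\square$

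\medskip
For the two oscillators of Ref.~\cite{S24},
\[
H_{12}=i\beta_0(a_1^\dagger a_2-a_1a_2^\dagger)=\beta_0(P_1Q_2-Q_1P_2).
\]
With $\Omega_k$ defined as in (H3), the stability condition becomes
\begin{equation}
\beta_0^2<\min(\omega_1\Omega_2,\ \omega_2\Omega_1).
\end{equation}
Theorem~2 covers both arrangements studied there: two fermionic-bosonic pairs of baths, or one such pair and one bosonic-bosonic pair. Throughout the stable region, any in-phase or antiphase oscillation of $n_{1,2}(t)$ is transient.

\section{Fermionic oscillator and other finite-level systems}

Now let the system be finite dimensional, and let $Q_1,\dots,Q_N$ be commuting traceless Hermitian matrices. Suppose that their joint eigenspaces are one dimensional, with basis $|j\rangle$. Suppose also that the graph joining $j$ to $j'$ whenever $\langle j'|H_c|j\rangle\ne0$ is connected.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (H1), and let each $Q_k$ have its own bath as in (H2). Then parts (a) and (b) of Theorem 1 hold, with no restriction on the coupling strengths.}
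\medskip

\emph{Proof.} The forms $X$ in Eq.~(\ref{R1}) now contain only bath fields, and every system operator is tame. Lemma~1 is proved in Appendix~A. Lemmas~2 and~4 and Step~1 of Lemma~3 are unchanged.

The algebra generated by the $e^{-i\theta\cdot Q}$ contains the projectors $p_j=|j\rangle\langle j|$. These commute with the interaction, so
\[
\frac{p_j(u+\epsilon)-p_j(u)}{\epsilon}=\frac1\epsilon\int_u^{u+\epsilon}\big(i[H_c,p_j]\big)(u')\,du' .
\]
The right side is bounded uniformly in $\epsilon$ and tends to $(i[H_c,p_j])(u)$. So the commutators $[H_c,p_j]$ may be added to the admissible family. For $j'\ne j$,
\[
p_{j'}[H_c,p_j]p_j=\langle j'|H_c|j\rangle\,|j'\rangle\langle j| .
\]
By connectedness, all matrices are admissible. This replaces Steps~2 and~3.

In Step~4, take for $e_0$ the normalized sum of the $|j\rangle$ and complete it to a basis $e_l$. Tracelessness gives $\langle e_0,Q_ke_0\rangle=0$, and a constant added to $H_c$ gives $\langle e_0,H_ce_0\rangle=0$. $\square$

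\medskip
The fermionic oscillator, with $H_c=\omega a^\dagger a$ and $Q=a^\dagger+a=\sigma_x$, satisfies these conditions. It therefore has no self-oscillations either.

Another case is the spin-boson model,
\[
H_c=\tfrac12(\epsilon_0\sigma_z-\Delta\sigma_x),\qquad Q=\sigma_z,\qquad\Delta\ne0 .
\]
With any finite number of Ohmic bosonic baths at arbitrary positive temperatures, the spin converges to a unique steady state at every coupling.

For one bath the limit can be identified. If $\int_0^\infty J(w)(w^{-1}+w^2)\,dw<\infty$, the coupled system has, at every coupling, a stationary thermal (KMS) state given by a density matrix in the representation of Sec.~II\,A \cite{DJP}. Choosing this as the initial state shows that $\rho_\infty$ is its reduction to the spin. Thus the spin returns to equilibrium for all coupling strengths, all $\epsilon_0$, all $\Delta\ne0$, and all $T>0$.

\section{Summary}

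One Ohmic bosonic bath at positive temperature is enough to destroy asymptotic oscillations of the state of a stable oscillator, whatever other baths satisfying (H1) are attached to it. The same holds for coupled oscillators, each with such a bath, and for the finite-level systems of Sec.~IV. The self-oscillations of Refs.~\cite{S24,S20} are therefore absent from the exact dynamics at every finite cutoff $\Lambda$, and they cannot serve as a memory or an energy source. If the fermionic bath consists of commuting two-level systems, the single bosonic oscillator has none at $\Lambda=\infty$ either (Appendix~B).

Under the infrared condition of Theorem~1(b), the reduced state converges to a unique steady state. For Ohmic baths, this removes the smallness assumptions of Refs.~\cite{JP96,BFS,DK,NESS,KMS} from the relaxation of the small system.

The results have three limitations. Unlike several weak-coupling theorems, they give no relaxation rate. The nonlinear models are treated only with an ultraviolet cutoff. For an anticommuting bath with $J(w)\propto w$ at small $w$, we exclude oscillations, but not an ever slower drift or a dependence on the initial state.

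\appendix

\section{Uniform bounds on the exact dynamics}

We prove Lemma~1 for all three classes of systems.

\emph{Linear evolution.} For oscillators, let $r=(Q_1,\dots,Q_N,P_1,\dots,P_N)$, $[r_i,r_j]=i\mathsf K_{ij}$, and $H_c=\frac12r\cdot\mathsf Hr+{\rm const}$. Let $H_0(u)$ consist of $H_c$ and the couplings to the bosonic baths. Given a form $X$ and a time $t$, define forms $X_u$, $0\le u\le t$, by
\[
\partial_uX_u+i[H_0(u),X_u]=0,\qquad X_t=X .
\]
The system part of $X_u$ is $(\mathsf Kd)\cdot r$, where $d(t-u)=i[r,X_u]$ is a real vector. Its bath test functions are
\begin{equation}
f_\lambda+\int_u^td_{k(\lambda)}(t-u')\,g_{\lambda,u'}\,du' .
\label{ftest}
\end{equation}
Inserting these into the equation for the system part gives the Volterra equation
\begin{equation}
\mathsf K\dot d=\mathsf Hd-\mu*d+q .
\label{volt}
\end{equation}
The matrix $\mu$ is diagonal and acts only on the coordinate components:
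\[
\mu_k(t)=2\int_0^\infty J^{(k)}(w)\sin wt\,dw,\qquad J^{(k)}=\sum_{\lambda\ {\rm bos},\ k(\lambda)=k}J_\lambda .
\]
It is integrable, because each term equals $2\,{\rm Im}\langle g_\lambda,g_{\lambda,t}\rangle$ and $g_\lambda\in L^1$. The source $q$ consists of the numbers $i[\varphi_\lambda(g_{\lambda,u}),\varphi_\lambda(f_\lambda)]$. Hence $\|q\|_1\le2\sum_\lambda\|g_\lambda\|_1\|f_\lambda\|_1$.

We use the Paley--Wiener theorem for linear integrodifferential equations with an integrable kernel \cite{GLS}. If the characteristic matrix is invertible for all ${\rm Re}\,z\ge0$, then the fundamental solution and its derivative are integrable. For Eq.~(\ref{volt}) this matrix is
\[
\mathsf D(z)=\mathsf H-\hat\mu(z)-z\mathsf K=\mathsf H_r+z\eta(z)-z\mathsf K,\qquad
\eta_k(z)=2\int_0^\infty\frac{J^{(k)}(w)}{w}\,\frac{z\,dw}{w^2+z^2}.
\]
The hat denotes the Laplace transform. The matrix $\mathsf H_r=\mathsf H-\hat\mu(0)$ is positive definite by Eq.~(\ref{stab}), which reduces to (H3) for $N=1$. So $\mathsf D(0)$ is invertible.

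Suppose $\mathsf D(z)\zeta=0$ with $z\ne0$. Multiply by $\zeta^\dagger/z$ and take the real part. Since $\zeta^\dagger\mathsf K\zeta$ is imaginary,
\[
{\rm Re}(1/z)\,\zeta^\dagger\mathsf H_r\zeta+\sum_{k=1}^N{\rm Re}\,\eta_k(z)\,|\zeta_k|^2=0 .
\]
For ${\rm Re}\,z>0$ all terms are nonnegative, and the first forces $\zeta=0$. For $z=i\nu$ we have ${\rm Re}\,\eta_k=\pi J^{(k)}(|\nu|)/|\nu|>0$ by (H2), so the coordinate components of $\zeta$ vanish. The momentum rows of $\mathsf D\zeta=0$ then read $\mathsf M\zeta_P=0$, and again $\zeta=0$.

The theorem applies. Together with Eq.~(\ref{ftest}), it gives
\begin{equation}
\sup_{0\le u\le t}|X_u|+\int_0^t|d(u)|\,du\le C|X|,
\label{lin}
\end{equation}
with $C$ independent of $t$.

\emph{Moments.} The rest of the Hamiltonian is $H_1(u)=\sum_kQ_kF_k(u)$. Here $F_k$ is the sum of $h_k$ and the fermionic fields coupled to $Q_k$. The operator
\[
B(u)=i[H_1(u),X_u]=\sum_kd_k(t-u)F_k(u)
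\]
commutes with $X_u$, and Eq.~(\ref{lin}) gives $\int_0^t\|B(u)\|du\le C(1+\|h\|_1)|X|$.

For a finite-level system take instead $H_0=0$ and $X_u=X$, and let $H_1$ be the full Hamiltonian. Then
\[
B(u)=\sum_{\lambda\ {\rm bos}}Q_{k(\lambda)}\,i[\varphi_\lambda(g_{\lambda,u}),\varphi_\lambda(f_\lambda)]
\]
has the same two properties.

In both cases $\partial_u(U_h^\dagger X_u^mU_h)=m\,U_h^\dagger B(u)X_u^{m-1}U_h$. Therefore
\[
\|X_u^mU_h(u)\Phi\|\le\|X_0^m\Phi\|+m\int_0^u\|B(u')\|\,\|X_{u'}^{m-1}U_h(u')\Phi\|\,du' .
\]
Induction on $m$ proves Eq.~(\ref{R1}) for $U_h(t)\Phi$, uniformly in $t$. Translation invariance of $|X|$ extends it to $\mathcal U(t)\Phi$.

\emph{The tape ahead of the system.} For either statistics,
\[
(1-\Pi_R)H(u)\Pi_R=\sum_\lambda Q_{k(\lambda)}\,c_\lambda^\dagger(g_{\lambda,u}1_{y>R})\,\Pi_R .
\]
Differentiating $\|(1-\Pi_R)U_h(u)\Phi\|^2$ and using the bound on $\|Q_kU_h(u)\Phi\|$, we find
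\begin{equation}
\|(1-\Pi_R)U_h(t)\Phi\|\le\|(1-\Pi_R)\Phi\|+C\sum_\lambda\int_0^t\|g_\lambda1_{y>R-u}\|_2\,du .
\label{ahead}
\end{equation}
Since $\Pi_R\Theta_t^\dagger=\Theta_t^\dagger\Pi_{R+t}$, it follows that
\[
\|(1-\Pi_R)\mathcal U(t)\Phi\|\le\|(1-\Pi_R)\Phi\|+C\sum_\lambda\int_R^\infty\|g_\lambda1_{y>u}\|_2\,du .
\]
The right side does not depend on $t$ and vanishes as $R\to\infty$. This proves Lemma~1(a).

\emph{Finite operations.} On a bounded time interval, Eq.~(\ref{lin}) follows from Gronwall's inequality in either direction of time. The moment recursion and Eq.~(\ref{ahead}) then show that $U_h(t,t')$ preserves regularity. For $\Theta_t$ this is immediate.

A Weyl operator shifts $X$ by a number of size $O(|X|)$, so it preserves Eq.~(\ref{R1}). System operators commute with $\Pi_R$, and
\[
\|(1-\Pi_R)W(f)\Phi\|\le\|(1-\Pi_R)\Phi\|+\|f1_{y>R}\|_2\,\|\Phi\| .
\]
For $E_{lm}$, expand each power of $X$ in its commuting system and bath parts, and use that all moments of $e_l$ are finite. This proves Lemma~1(b).

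\section{Bath of commuting two-level systems}

Reference~\cite{S24} specifies the anticommutation relations only within one mode. If different modes commute, the bath consists of independent two-level systems. In the continuum limit, such a bath acts as a bosonic bath at the same temperature with spectral density $J(w)\tanh(w/2T)$ \cite{CCC}. Its function $S(w)$ equals the fermionic one. Part (a) of Theorems~1--3 therefore applies to it with Eq.~(\ref{drude}).

For one bosonic oscillator this model is linear. The standard Langevin method \cite{FLO} then gives the limit of $n(t)$ even at $\Lambda=\infty$. With $\xi(t)$ the sum of the free bath forces,
\[
\ddot Q+\omega^2Q-2\omega\,\mu*Q=-2\omega\xi .
\]
Each Lorentzian contributes $\alpha_\lambda\gamma_\lambda^2e^{-\gamma_\lambda t}$ to $\mu$. The factor $\tanh(w/2T)$ adds the sine transform of $-4J(w)/(e^{w/T}+1)$. This term is bounded and, after two integrations by parts, is $O(t^{-2})$. So $\mu\in L^1$.

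Let $G$ be the function with Laplace transform $\hat G(z)=[z^2+\omega^2-2\omega\hat\mu(z)]^{-1}$. If $\omega>2\sum_\lambda\alpha_\lambda\gamma_\lambda$, the argument of Appendix~A shows that $G$, $\dot G$, and $\ddot G$ are integrable and tend to zero.

The initial operators enter $a(t)=Q(t)/2+i\dot Q(t)/(2\omega)$ through these three functions, and their contribution disappears. The noise part of $a(t)$ is $-(\omega G+i\dot G)*\xi$. For $n(0)<\infty$ we obtain
\[
n(t)=\sum_\lambda\int_{\mathbb R}dw\,S_\lambda(w)\left|\int_0^t[\omega G(u)+i\dot G(u)]e^{-iwu}du\right|^2+o(1).
\]
Integration by parts bounds the inner integral by $C/(1+|w|)$, uniformly in $t$. Dominated convergence then gives
\begin{equation}
\lim_{t\to\infty}n(t)=\sum_\lambda\int_{\mathbb R}dw\,\frac{(\omega-w)^2\,S_\lambda(w)}{|\omega^2-w^2-2\omega\hat\mu(iw)|^2}.
\end{equation}
This limit exists without any relation between the temperatures of the baths.

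\begin{thebibliography}{99}

\bibitem{FLO} G.~W. Ford, J.~T. Lewis, and R.~F. O'Connell, Phys. Rev. A \textbf{37}, 4419 (1988).

\bibitem{S24} V.~V. Sargsyan, A.~A. Hovhannisyan, G.~G. Adamian, and N.~V. Antonenko, \emph{Self-oscillating open quantum systems}, arXiv:2410.16300.

\bibitem{S20} V.~V. Sargsyan, A.~A. Hovhannisyan, G.~G. Adamian, N.~V. Antonenko, and D. Lacroix, arXiv:2012.08123; arXiv:2105.04827.

\bibitem{JP96} V. Jak\v si\'c and C.-A. Pillet, Commun. Math. Phys. \textbf{178}, 627 (1996).

\bibitem{BFS} V. Bach, J. Fr\"ohlich, and I.~M. Sigal, J. Math. Phys. \textbf{41}, 3985 (2000); J. Fr\"ohlich and M. Merkli, Commun. Math. Phys. \textbf{251}, 235 (2004).

\bibitem{DK} W. De Roeck and A. Kupiainen, arXiv:1005.1080.

\bibitem{NESS} V. Jak\v si\'c and C.-A. Pillet, Commun. Math. Phys. \textbf{226}, 131 (2002); M. Merkli, M. M\"uck, and I.~M. Sigal, Ann. Henri Poincar\'e \textbf{8}, 1539 (2007).

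\bibitem{Rev26} J. Derezi\'nski, V. Jak\v si\'c, and C.-A. Pillet, arXiv:2601.20373, Sec.~18.3; T. Benoist, L. Bruneau, V. Jak\v si\'c, A. Panati, and C.-A. Pillet, arXiv:2610.40463, Sec.~7.2.

\bibitem{KMS} M. K\"onenberg, M. Merkli, and H. Song, arXiv:1403.3634.

\bibitem{Maassen} H. Maassen, J. Stat. Phys. \textbf{34}, 239 (1984); M. K\"onenberg, arXiv:1101.1188.

\bibitem{Moller} J.~S. M\o ller, arXiv:1210.7500.

\bibitem{Kessing} R.~K. Kessing, T. Lacroix, S.~F. Huelga, and M.~B. Plenio, arXiv:2608.02517.

\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet, J. Stat. Phys. \textbf{95}, 305 (1999).

\bibitem{AW} H. Araki and E.~J. Woods, J. Math. Phys. \textbf{4}, 637 (1963); H. Araki and W. Wyss, Helv. Phys. Acta \textbf{37}, 136 (1964).

\bibitem{KM} B. K\"ummerer and H. Maassen, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3}, 161 (2000).

\bibitem{Zeno} B. Misra and E.~C.~G. Sudarshan, J. Math. Phys. \textbf{18}, 756 (1977); L. Viola and S. Lloyd, Phys. Rev. A \textbf{58}, 2733 (1998).

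\bibitem{Lacroix} D. Lacroix, V.~V. Sargsyan, G.~G. Adamian, N.~V. Antonenko, and A.~A. Hovhannisyan, arXiv:2009.04152.

\bibitem{DJP} J. Derezi\'nski, V. Jak\v si\'c, and C.-A. Pillet, Rev. Math. Phys. \textbf{15}, 447 (2003); J. Derezi\'nski and V. Jak\v si\'c, Ann. Henri Poincar\'e \textbf{4}, 739 (2003).

\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, 1990), Chap.~3, Sec.~3.

\bibitem{CCC} A.~O. Caldeira, A.~H. Castro Neto, and T. Oliveira de Carvalho, Phys. Rev. B \textbf{48}, 13974 (1993); N. Makri, J. Phys. Chem. B \textbf{103}, 2823 (1999).

\end{thebibliography}

\end{document}
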